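# Dense error correction by Principal Component Pursuit: optimal thresholds and linear rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each entry of an $n\times n$ matrix of rank $r$ is observed with probability $p$. An observed entry is corrupted with probability $\rho$, by an error of random sign and arbitrary size. We show that Principal Component Pursuit (PCP) recovers a $\mu$-incoherent matrix if $np(1-\rho)^2\ge C\mu r\log n$. For $\rho\ge1/2$, no estimator can improve this order. For Haar-distributed singular vectors, $np(1-\rho)^2\ge C(r+\log n)$ suffices, and for $\rho\geq 1/2$ this order is necessary for PCP. In particular, PCP corrects any fixed fraction $\rho<1$ of errors at rank proportional to $n$.

## 1. Results

### Setting

Let $L=U\Sigma V^\top\in\mathbb R^{n\times n}$ be a compact SVD of rank $r\ge1$, with $n\ge2$. Fix $p\in(0,1]$ and $\rho\in[0,1)$, and put $\gamma=1-\rho$. Independently of the other positions and of $L$, each position is

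- *clean* (in $\Gamma$) with probability $p\gamma$,
- *corrupted* (in $\Omega$) with probability $p\rho$,
- erased otherwise.

Let $\Theta=\Gamma\cup\Omega$. The matrix $E$ has independent uniform signs on $\Omega$ and is zero elsewhere. An error matrix $S$ is *admissible* if it is supported on $\Omega$ and $S_{ij}E_{ij}\ge0$ for all $i,j$. We observe $D=P_\Theta L+S$, where $P_\Theta$ sets the entries outside $\Theta$ to zero. PCP is the program

$$\min_X\ \|X\|_*+\lambda\|D-P_\Theta X\|_1.\tag{1}$$

The case $p=1$ is the setting of Ganesh, Wright, Li, Candès and Ma [1].

We consider two models, each with a complexity parameter $\kappa$. We write $U_i$ for row $i$ of $U$.

**Incoherent model.** The matrices $U,V$ are deterministic, with
$$\max_i|U_i|^2,\ \max_j|V_j|^2\le\frac{\mu_0r}{n},\qquad \|UV^\top\|_\infty^2\le\frac{\mu_1r}{n^2}.$$
Put $\kappa=\mu_0r\log n+\mu_1r$. The assumption in [1] is $\mu_0=\mu_1=\mu$.

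**Haar model.** The matrices $U,V$ are independent and uniformly distributed among $n\times r$ matrices with orthonormal columns. Put $\kappa=r+\log n$. This is the random orthogonal model of [6]. It includes the products of Gaussian factors simulated in [1].

### Previous results

| Source | Regime | Sufficient condition |
|---|---|---|
| Candès, Li, Ma, Wright [2] | $p=1$, small $\rho$ | $n\gtrsim\mu r\log^2n$ |
| Ganesh et al. [1] | $p=1$, fixed $\rho<1$, $n>n_0(\rho)$ | $n\gtrsim\mu r\log^2n$ |
| Li [3] | small $\rho$ | $np\gtrsim\mu r\log^2n$ |
| Chen, Jalali, Sanghavi, Caramanis [4, Thm. 2] | all $p,\rho$ | $np\gamma^2\gtrsim\mu r\log^6n$ |
| Wright, Ganesh, Rao, Ma [5, Thm. 2.4] | Haar, $p=1$, small $\rho$ | $n\gtrsim r\log n$ |
| [5, Thm. 2.5] | Haar, $\rho=0$, $p$ close to 1 | $n\gtrsim r$ |
| Hariri [7]; Yan et al. [8] | $\rho=0$ | $np\gtrsim\mu_0r\log n$ |

The 2026 results [7, 8] are optimal for worst-case incoherent matrices without errors. In the Haar model they require $np\gtrsim(r+\log n)\log n$.

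### New results

**Theorem 1.** There are absolute constants $c_0,C_0>0$ with the following property. In either model, suppose that
$$np(1-\rho)^2\ge C_0\kappa,$$
and take $\lambda=c_0/\sqrt{np}$. Then, with probability at least $1-n^{-10}$, $L$ is the unique minimizer of (1), simultaneously for all choices of its positive singular values and all admissible $S$.

In the setting of [1], the permitted rank becomes
$$r\le c\,\frac{(1-\rho)^2n}{\mu\log n}\quad\text{(incoherent)},\qquad r+\log n\le c\,(1-\rho)^2n\quad\text{(Haar)}.$$

Theorem 1 has two further consequences.

*Fixed signs.* Suppose $\rho<1/2$ and the error signs are read from an arbitrary sign matrix fixed before the positions are drawn. Then Theorem 1 holds with $1-2\rho$ in place of $1-\rho$. As in [2], apply it with corruption rate $2\rho$, and give magnitude zero to every error whose sign disagrees with the prescribed one.

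*Matrix completion.* Take $\rho=0$ and restrict (1) to matrices that agree with the observations. Nuclear norm minimization then completes a Haar matrix from $O(n(r+\log n))$ entries. For $r\ge\log n$ this is proportional to the number of degrees of freedom. For this model, it answers a question of Candès and Recht [6].

The next theorem shows that every term of $\kappa$ is needed when the errors are dense. We say that *PCP fails* if $L$ is not a minimizer of (1) for any $\lambda>0$ and any $S$ with $\operatorname{sgn}S=E$.

**Theorem 2.** There are absolute constants $c,n_0>0$ such that the following hold for $\rho\ge1/2$, $np\ge1$ and $n\ge n_0$.

**(a)** Let $L$ be any matrix of rank $r$ with no zero column. If $np\gamma^2\le c(r+\log n)$, then PCP fails with probability at least $0.9$.

**(b)** Let $20\le\mu_0\le\mu_1$ and $\mu_0r\le n$. Suppose $np\gamma^2\le c\mu_0r\log n$. For every estimator there are a matrix in the incoherent model and a randomized choice of positive error magnitudes for which exact recovery has probability at most $n^{-1/4}$.

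**(c)** Let $80\le\mu_0\le\mu_1\le\mu_0^2r$ and $\mu_0r\le n$. If $np\gamma^2\le c\mu_1r$, then PCP fails with probability at least $0.9$ on some matrix in the incoherent model.

The smallest valid parameters of a matrix always satisfy $\mu_0\le\mu_1\le\mu_0^2r$. Parts (a) and (c) concern PCP only, and we do not optimize constants. At $\rho=0$ in the incoherent model, [7, 8] are stronger than Theorem 1 because they do not need $\mu_1$.

### Method

The golfing scheme of Gross [9], used in [1–4], splits the clean entries into about $\log n$ batches. We use two batches. The first samples a bounded substitute for $UV^\top$. The second cancels both the resulting sampling error and the corruption signs on the tangent space. The cost of this cancellation is a seminorm, so convexity reduces its analysis to a Gaussian input.

In the Haar model, large entries must also be truncated. Iterated truncation appears in [5, 10, 11]. In [5] the spectral norm of the correction is bounded by its Frobenius norm. We instead define the correction as a fixed point that is an odd Lipschitz function of the randomness. It is therefore subgaussian, and its spectral norm can be bounded without a logarithmic loss.

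## 2. Notation and tools

The symbols $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ denote the Euclidean, operator and Frobenius norms. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, and $\circ$ is the entrywise product. A *line* is a row or a column. The matrix $M_I$ consists of the rows of $M$ indexed by $I$. We write $\Lambda\sim\mathrm{Ber}(s)$ if $\Lambda$ contains each position independently with probability $s$.

Let $T=\{Ua^\top+bV^\top:a,b\in\mathbb R^{n\times r}\}$. Then $\dim T\le2nr$, and
$$P_{T^\perp}X=(I-UU^\top)X(I-VV^\top),\qquad \|P_T(e_ie_j^\top)\|_F^2\le|U_i|^2+|V_j|^2.$$

We apply $\operatorname{soft}_\theta(x)=\operatorname{sgn}(x)(|x|-\theta)_+$ and $\operatorname{clip}_\theta(x)=x-\operatorname{soft}_\theta(x)$ entrywise. Both maps are odd and 1-Lipschitz. So is the Euclidean projection onto a closed convex set symmetric about zero.

"With high probability" (whp) means that, for any prescribed $A$, the constants can be chosen depending only on $A$ so that the failure probability is $O(n^{-A})$. We may intersect polynomially many such events. The hypothesis of Theorem 1 forces $n$ to be large when $C_0$ is large.

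A random vector $Z$ is *$\sigma$-subgaussian* if $\mathbb Ee^{\langle Z,x\rangle}\le e^{\sigma^2|x|^2/2}$ for all $x$. The letter $G$ denotes a standard Gaussian vector or matrix. We use the following known facts.

**(F1) Concentration** ([14, Thm. 5.5], [15, Thm. 5.17]). Let $f$ be vector-valued and $\ell$-Lipschitz. If $f(G)$ is centered, it is $\ell$-subgaussian. In the Haar model with $r<n$, if $f(U,V)$ is centered, it is $C\ell/\sqrt n$-subgaussian.

**(F2) Talagrand's comparison inequality** ([16, §8.6]). Let $Z$ be $\sigma$-subgaussian and let $\mathcal A$ lie in the unit ball. With probability at least $1-2e^{-u^2}$,
$$\sup_{x\in\mathcal A}|\langle Z,x\rangle|\le C\sigma\Big(\mathbb E\sup_{x\in\mathcal A}|\langle G,x\rangle|+u\Big).$$
In particular, $\|Z\|\le C\sigma(\sqrt a+\sqrt b+u)$ if $Z$ is an $a\times b$ matrix. Also, $|QZ|\le C\sigma(\|Q\|_F+u)$ for a fixed linear contraction $Q$.

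**(F3) Norms of random matrices** ([17, Thm. 3.1, Cor. 3.12, Rem. 3.13]). Suppose an $n\times n$ matrix has independent centered entries, bounded by 1 and of variance at most $s$, where $ns\ge\log n$. Then its norm is at most $C\sqrt{ns}$ whp. If a fixed set $\Lambda$ has at most $2d$ positions per line and $d\ge\log n$, then $\mathbb E\|P_\Lambda G\|\le C\sqrt d$.

**(F4) Tangent space sampling** ([6, Thm. 4.1]). In the incoherent model, if $\Lambda\sim\mathrm{Ber}(s)$ and $ns\ge C\mu_0r\log n$, then $\|s^{-1}P_TP_\Lambda P_T-P_T\|\le1/2$ whp.

**(F5) Convex concentration** ([14, Thm. 6.10]). A convex $\ell$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by more than $\ell u$ with probability at most $e^{-u^2/2}$.

**(F6) Gaussian seminorms** ([18, §3.1]). If $N$ is a seminorm and $\mathbb P(N(G)\le t)\ge1/2$, then $\mathbb EN(G)^2\le Ct^2$.

We also use Chernoff's bound, symmetrization and contraction, and the usual bounds on the extreme singular values of Gaussian matrices [16].

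## 3. Sampling the tangent space

**Lemma 3.** Let $M\in\mathbb R^{n\times r}$ be $C_1/\sqrt n$-subgaussian, with $C_1$ a fixed constant. Then whp
$$\max_i|M_i|\le C_2\sqrt{(r+\log n)/n}.$$
Moreover, for each $\eta>0$ there are $\alpha(\eta)\in(0,1)$ and $C(\eta)$ with the following property. If $d\ge C(\eta)(r+\log n)$ and $I\subset[n]$ is fixed with $|I|\le2d$, then whp
$$\|M_I\|\le C_2\sqrt{d/n},\qquad \max_{J\subset I,\ |J|\le\alpha(\eta)d}\|M_J\|\le\eta\sqrt{d/n}.$$
The constant $C_2$ does not depend on $\eta$.

*Proof.* The first two bounds follow from (F2). There are at most $(2e/\alpha)^{\alpha d}$ subsets of $I$ of size at most $\alpha d$. By (F2) and a union bound, whp all of them satisfy
$$\|M_J\|^2\le \frac Cn\big(r+\log n+\alpha d\log(2e/\alpha)\big).$$
Choose $\alpha$ small and $C(\eta)$ large. ∎

By (F1), Lemma 3 applies to Haar $U$ and $V$.

**Lemma 4.** In either model, let $\Lambda\sim\mathrm{Ber}(s)$ be independent of $(U,V)$, with $d=ns\ge C\kappa$. The following hold whp.

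1. Every line contains between $d/2$ and $2d$ positions of $\Lambda$.
2. For all $X\in T$, we have $cs\|X\|_F^2\le\|P_\Lambda X\|_F^2\le Cs\|X\|_F^2$.
3. In the Haar model, for a constant $\alpha_*>0$, we have $\|P_\Xi X\|_F\le\frac12\|P_\Lambda X\|_F$ for all $X\in T$ and all $\Xi\subset\Lambda$ with at most $\alpha_*d$ positions per line.

*Proof.* Part 1 is Chernoff's bound. In the incoherent model, part 2 is (F4). Assume now the Haar model.

Let $X\in T$ with $\|X\|_F=1$. Write $X=x+y$, where
$$x=Ua^\top,\quad y=bV^\top,\quad a=X^\top U,\quad b=(I-UU^\top)XV.$$
Put $f_j=|a_j|$ and $h_i=|b_i|$, so that $|f|^2+|h|^2=1$. None of the events below depends on $X$.

*Upper bounds.* Condition on $\Lambda$ satisfying part 1. Apply Lemma 3 to $U$ on each set $I_j=\{i:(i,j)\in\Lambda\}$, and to $V$ on the corresponding sets for rows. Column $j$ of $x$ is $Ua_j$, and row $i$ of $y$ is $Vb_i$. Hence, for any fixed $\eta$ and for $d/\kappa$ large enough, whp
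$$\|P_\Lambda x\|_F,\ \|P_\Lambda y\|_F\le C_2\sqrt s,\qquad \|P_\Xi x\|_F,\ \|P_\Xi y\|_F\le\eta\sqrt s\tag{2}$$
whenever $\Xi\subset\Lambda$ has at most $\alpha(\eta)d$ positions per line. The bound on $P_\Xi x$ needs this restriction only on columns, and the bound on $P_\Xi y$ only on rows.

This proves the upper bound in part 2. Part 3 will follow from the lower bound in part 2 and from (2) with $\eta=\sqrt c/4$.

*Lower bound when $\|f\|_1$ is small.* Represent $U=G(G^\top G)^{-1/2}$. Whp $\|G\|\le2\sqrt n$ and $\sigma_{\min}(G_{I_j})\ge\sqrt d/2$ for all $j$. Thus $\sigma_{\min}(U_{I_j})\ge\sqrt s/4$. The same holds for $V$, so
$$\|P_\Lambda x\|_F^2+\|P_\Lambda y\|_F^2\ge s/16.$$

Take $\eta=1/(256C_2)$ and $K^2=C_2^2/\alpha(\eta)$. Since $\sum_{i\in I_j}x_{ij}^2\le C_2^2sf_j^2$, at most $\alpha(\eta)d$ positions of $\Lambda$ in column $j$ have $|x_{ij}|>Kf_j/\sqrt n$. Likewise, at most $\alpha(\eta)d$ positions of $\Lambda$ in row $i$ have $|y_{ij}|>Kh_i/\sqrt n$. Use (2) and Cauchy–Schwarz on these two exceptional sets. Then apply (F3) to the centered indicator matrix of $\Lambda$. This gives
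$$|\langle P_\Lambda x,y\rangle|\le2\eta C_2s+\frac{K^2}{n}\sum_{(i,j)\in\Lambda}h_if_j
\le2\eta C_2s+sK^2\Big(\frac{\|f\|_1}{\sqrt n}+\frac C{\sqrt d}\Big).$$
For large $d$ we obtain
$$s^{-1}\|P_\Lambda X\|_F^2\ge\frac1{32}-2K^2\frac{\|f\|_1}{\sqrt n}.$$
The right side is at least $1/64$ if $\|f\|_1\le\epsilon\sqrt n$, where $\epsilon=1/(128K^2)$.

*Lower bound when $\|f\|_1>\epsilon\sqrt n$.* By Lemma 3 with $I=[n]$ and $n$ in place of $d$, whp $\|U_J\|\le\epsilon/2$ for all $|J|\le\alpha'n$, where $\alpha'=\alpha(\epsilon/2)$. A vector $w$ has at most $\alpha'n$ coordinates exceeding $\|w\|_1/(\alpha'n)$ in absolute value. Separating these coordinates gives
$$|U^\top w|\le\frac\epsilon2|w|+\frac{\|w\|_1}{\sqrt{\alpha'n}}.$$
Summing over the columns $w$ of $X$ yields $\epsilon\sqrt n<\frac\epsilon2\sqrt n+\|X\|_1/\sqrt{\alpha'n}$. Hence $\|X\|_1\ge2c_1n$, with $c_1=\epsilon\sqrt{\alpha'}/4$.

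Now condition on $U,V$ and consider
$$\Delta=\sup_{Z\in T,\ \|Z\|_F\le1}\big|s^{-1}\|P_\Lambda Z\|_1-\|Z\|_1\big|.$$
Let $\xi$ be a matrix of independent uniform signs. Symmetrization and contraction give
$$\mathbb E\Delta\le\frac4s\,\mathbb E\|P_TP_\Lambda\xi\|_F\le\frac4s\sqrt{s\dim T}\le4n\sqrt{2r/d}.$$
As a function of the indicators of $\Lambda$, $\Delta$ is convex and $s^{-1}$-Lipschitz. By (F5), whp
$$\Delta\le n\big(4\sqrt{2r/d}+C\sqrt{\log n}/d\big)\le c_1n.$$
Since $|\Lambda|\le2sn^2$, we conclude that
$$\|P_\Lambda X\|_F\ge\|P_\Lambda X\|_1/\sqrt{|\Lambda|}\ge c_1\sqrt{s/2}.\qquad∎$$

## 4. A bounded substitute for $UV^\top$

**Lemma 5.** In either model, suppose $n\ge C\kappa$. There is a matrix $B$, depending only on $(U,V)$, such that whp
$$P_TB=UV^\top,\qquad\|P_{T^\perp}B\|\le\tfrac14,\qquad\|B\|_\infty\le C\sqrt\kappa/n.$$

*Proof.* In the incoherent model take $B=UV^\top$.

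In the Haar model, let $\eta\le1/10$, $\alpha\in(0,1)$ and $\tau>0$ be parameters to be chosen. Define the symmetric closed convex set
$$\mathcal K=\Big\{M\in\mathbb R^{n\times r}:\ \|M\|\le1,\ \max_i|M_i|\le\tau,\ \max_{|J|\le\alpha n}\|M_J\|\le\eta\Big\}.$$
Let $\pi$ be the Euclidean projection onto $\mathcal K$. For $O\in\mathbb R^{n\times n}$, let $\widehat O$ be its Euclidean projection onto the operator norm unit ball. Put $\beta=3\tau\sqrt{2/(\alpha n)}$.

*Step 1: a contraction.* For arbitrary $U,V\in\mathcal K$ and $O\in\mathbb R^{n\times n}$, set
$$M_1=\widehat OV,\qquad M_2=(I-VV^\top)\widehat O^\top U,$$
$$\Phi=UV^\top+\pi(M_1)V^\top+U\pi(M_2)^\top,\qquad\Psi(U,V,O)=\operatorname{soft}_\beta(\Phi).$$
Every line of $\Phi$ has Euclidean norm at most $3\tau$. Therefore $\Psi$ has at most $\alpha n/2$ nonzero entries per line.

Consider two triples $(U,V,O)$ and $(U',V',O')$, and put
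$$\delta=\|U-U'\|_F+\|V-V'\|_F+\|O-O'\|_F.$$
All factors in $M_1,M_2$ have operator norm at most 1. Thus $\|M_1-M_1'\|_F\le\delta$ and $\|M_2-M_2'\|_F\le2\delta$.

The union $\Xi$ of the supports of $\Psi$ and $\Psi'$ has at most $\alpha n$ positions per line. For $X,Y,X',Y'\in\mathcal K$, write $XY^\top-X'Y'^\top=(X-X')Y^\top+X'(Y-Y')^\top$. Estimating the first term by rows and the second by columns gives
$$\|P_\Xi(XY^\top-X'Y'^\top)\|_F\le\eta\big(\|X-X'\|_F+\|Y-Y'\|_F\big).$$
Applying this to the three terms of $\Phi$, we get
$$\|\Psi-\Psi'\|_F\le\|P_\Xi(\Phi-\Phi')\|_F\le5\eta\delta.$$
So $O\mapsto\Psi(U,V,O)$ has a unique fixed point $O(U,V)$, and
$$\|O(U,V)-O(U',V')\|_F\le10\eta\big(\|U-U'\|_F+\|V-V'\|_F\big).$$

*Step 2: concentration.* Evaluate $M_1,M_2$ at this fixed point. Extend $O,M_1,M_2$ to all pairs $(U,V)$ by first replacing the pair with $(\pi U,\pi V)$.

The definitions give $\Psi(-U,V,-O)=\Psi(U,-V,-O)=-\Psi(U,V,O)$. By uniqueness, $O(U,V)$ is odd in each argument. It follows that $M_1$ is odd in $U$ and $M_2$ is odd in $V$. All three are therefore centered under the Haar law.

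By (F1), $O$ is $C\eta/\sqrt n$-subgaussian, and $U,V,M_1,M_2$ are $C_1/\sqrt n$-subgaussian. The constants $C,C_1$ do not depend on $\eta,\alpha,\tau$.

By (F2), $\|O\|\le C'\eta$ whp. Fix $\eta\le 1/10$ with $C'\eta\le1/4$. Then take $\alpha=\alpha(\eta)$ and $\tau=C_2\sqrt{\kappa/n}$ from Lemma 3. The matrices $U,V,M_1,M_2$ always have operator norm at most 1. By Lemma 3 with $d=n$, all four lie in $\mathcal K$ whp.

*Step 3: conclusion.* On this event every projection above acts as the identity, so
$$\Phi=UV^\top+OVV^\top+UU^\top O(I-VV^\top)=UV^\top+P_TO.$$
Take
$$B=\operatorname{clip}_\beta(\Phi)=\Phi-O=UV^\top-P_{T^\perp}O.$$
Since $\beta\le C\sqrt\kappa/n$ and $\|O\|\le1/4$, this matrix has the required properties. ∎

## 5. Cancelling noise with one batch

Let $nq\ge C\kappa$. In this section, fix $U,V,\Lambda$ satisfying the conclusions of Lemma 4 with $s=q$. In the Haar model, assume also that $U,V$ satisfy the row bound of Lemma 3. Put $\nu=\max_{i,j}\|P_T(e_ie_j^\top)\|_F^2$. Then
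$$\nu\log n\le2\kappa/n\quad\text{(incoherent)},\qquad\nu\le C\kappa/n\quad\text{(Haar)}.$$

**Lemma 6.** Whp over a standard Gaussian matrix $G$, there is a matrix $F$ supported on $\Lambda$ such that
$$P_TF=P_TG,\qquad\|F\|\le C\sqrt n,\qquad\|F\|_\infty\le\frac Cq\sqrt{\frac\kappa n}.$$

*Proof.* Identify $\mathbb R^\Lambda$ with the matrices supported on $\Lambda$. Let $R:T\to\mathbb R^\Lambda$ be the restriction of $P_\Lambda$. Its adjoint is the restriction of $P_T$, and $R^*R\succeq cqI$. Define
$$\Pi=R(R^*R)^{-1}R^*,\qquad Z_0=R(R^*R)^{-1}P_TG.$$
The operator $\Pi$ is the orthogonal projection onto $R(T)$. Its diagonal entries are at most $C\nu/q$, and $P_T\Pi=P_T$ on $\mathbb R^\Lambda$. The map $G\mapsto Z_0$ is linear, has norm at most $Cq^{-1/2}$, and satisfies $P_TZ_0=P_TG$.

*Incoherent model.* Take $F=Z_0=\Pi Z_0$. Each entry is a centered Gaussian of variance at most $C\nu/q^2$. Thus $\|F\|_\infty\le C\sqrt{\nu\log n}/q$ whp, as required.

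*Haar model.* For $\theta>0$, let $\mathcal C\subset\mathbb R^\Lambda$ consist of the matrices whose lines all have Euclidean norm at most $\theta\sqrt{\alpha_*nq/2}$. Let $\pi_{\mathcal C}$ be the projection onto $\mathcal C$. Consider the equation
$$Z=Z_0+\Pi\operatorname{soft}_\theta(\pi_{\mathcal C}Z),\qquad Z\in R(T).\tag{3}$$

The difference of two matrices of the form $\operatorname{soft}_\theta(\pi_{\mathcal C}Z)$ is supported on a set $\Xi\subset\Lambda$ with at most $\alpha_*nq$ positions per line. Part 3 of Lemma 4 gives $\|\Pi P_\Xi\|=\|P_\Xi\Pi\|\le1/2$. Thus the right side of (3) is a $1/2$-contraction in $Z$. The unique solution $Z$ is an odd, 2-Lipschitz function of $Z_0$. By (F1), both $Z$ and $F=\operatorname{clip}_\theta(Z)$ are $Cq^{-1/2}$-subgaussian, with $C$ independent of $\theta$.

For a line $\ell$, we have $P_\ell Z=P_\ell\Pi Z$. The squared Frobenius norm of the operator $P_\ell\Pi$ is
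$$\sum_{e\in\ell\cap\Lambda}\Pi_{ee}\le2nq\cdot C\nu/q\le C\kappa.$$
By (F2), whp every line of $Z$ has norm at most $C\sqrt{\kappa/q}$, again with $C$ independent of $\theta$. Choose $\theta=C'q^{-1}\sqrt{\kappa/n}$ with $C'$ large. Then $Z\in\mathcal C$ whp, and (3) gives
$$\Pi F=Z-\Pi\operatorname{soft}_\theta(Z)=Z_0.$$
Hence $P_TF=P_TG$ and $\|F\|_\infty\le\theta$.

*Operator norm.* In both models, $F$ is $Cq^{-1/2}$-subgaussian and supported on $\Lambda$. Apply (F2) to $\mathcal A=\{P_\Lambda(xy^\top):|x|=|y|=1\}$, and then (F3). Whp,
$$\|F\|\le Cq^{-1/2}\big(\mathbb E\|P_\Lambda G\|+\sqrt{\log n}\big)\le C\sqrt n.\qquad∎$$

Put $\lambda_*=\sqrt\kappa/(nq)$, and define
$$N(M)=\min\Big\{\max\big(\|F\|,\ \|F\|_\infty/\lambda_*\big):\ F\in\mathbb R^\Lambda,\ P_TF=P_TM\Big\}.$$
Since $R^*$ is onto $T$, this is a finite seminorm. It depends on $M$ only through $P_TM$. Lemma 6 says that $N(G)\le C\sqrt n$ whp.

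**Lemma 7.** Let $\sigma>0$, and let $M$ be a fixed matrix with $\|M\circ X\|_F\le\sigma\|X\|_F$ for all $X\in T$. If $\xi$ is a matrix of independent uniform signs, then $N(M\circ\xi)\le C\sigma\sqrt n$ whp.

*Proof.* Choose $t=C\sqrt n$ so that $\delta=\mathbb P(N(G)>t)$ is $O(n^{-2A})$ and at most $1/2$. By (F6) and Cauchy–Schwarz,
$$\mathbb E(N(G)-t)_+\le Ct\sqrt\delta.$$

The Gaussian vector $P_T(M\circ G)$ has covariance at most $\sigma^2I$ on $T$. Adding a suitable independent centered Gaussian vector gives it the law of $\sigma P_TG$. Also, $\mathbb E[G\mid\operatorname{sgn}G]=\sqrt{2/\pi}\,\operatorname{sgn}G$. Two applications of Jensen's inequality give
$$\mathbb E\big(\sqrt{2/\pi}\,N(M\circ\xi)-\sigma t\big)_+\le\mathbb E\big(N(M\circ G)-\sigma t\big)_+\le\sigma\,\mathbb E(N(G)-t)_+.$$
By Markov's inequality, $\sqrt{2/\pi}\,N(M\circ\xi)\le2\sigma t$ except with probability $C\sqrt\delta$. ∎

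## 6. Proof of Theorem 1

**The two batches.** Choose an integer $m$ with $q=2^{-m}\in(p\gamma/4,\,p\gamma/2]$. The hypothesis gives
$$nq\ge C_0\kappa/4,\qquad\lambda_*\le\frac4{\sqrt{C_0np}}.\tag{4}$$
In particular, $m\le\log_2n$.

Let $\xi^{(0)},\dots,\xi^{(m-1)}$ be independent matrices of uniform signs. Set $\Lambda_0=[n]^2$ and $\Lambda_{k+1}=\{e\in\Lambda_k:\xi^{(k)}_e=1\}$, so that $\Lambda_k\sim\mathrm{Ber}(2^{-k})$. Independently, draw $\Lambda\sim\mathrm{Ber}(q)$.

The union $\Lambda\cup\Lambda_m$ is a Bernoulli set of rate at most $p\gamma$. We may therefore generate $\Gamma$ by adding positions to it independently. We then generate $\Omega$ from its conditional law given $\Gamma$, and finally the signs of $E$. This gives the correct joint law, with $\Lambda\cup\Lambda_m\subset\Gamma$.

Whp, Lemma 4 holds for $\Lambda$, for $\Theta$ and for every $\Lambda_k$, and the standing assumptions of Section 5 hold. Let $N$ be the seminorm associated with $\Lambda$, and let $B$ be given by Lemma 5.

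**The corruption signs.** For $X\in T$ we have $\|P_\Omega X\|_F\le\|P_\Theta X\|_F\le C\sqrt p\,\|X\|_F$. Apply Lemma 7 to the indicator matrix of $\Omega$, conditionally on $U,V$ and all the sets. Together with (F3), this gives whp
$$N(E)\le C\sqrt{np},\qquad\|E\|\le C\sqrt{np}.\tag{5}$$

**The sampling error.** Put
$$W=q^{-1}P_{\Lambda_m}B-B=\sum_{k=0}^{m-1}\big(2^kP_{\Lambda_k}B\big)\circ\xi^{(k)}.$$
The identity follows by telescoping. Conditionally on $U,V,\Lambda,\Lambda_k$, Lemma 7 applies to the $k$th term with $\sigma=C2^{k/2}\sqrt\kappa/n$, by Lemmas 4 and 5. Summing over $k$ bounds $N(W)$.

Given $U,V$, the entries of $qW/\|B\|_\infty$ are independent, centered, bounded by 1 and of variance at most $q$. So (F3) bounds $\|W\|$. Using (4), we obtain whp
$$N(W),\ \|W\|\le C\sqrt{\frac{\kappa}{nq}}\le\frac{2C}{\sqrt{C_0}}.\tag{6}$$

**The certificate.** Choose $c_0$ small and then $C_0$ large. By (5) and (6),
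$$N(\lambda E+W)\le\tfrac14,\qquad\|\lambda E+W\|\le\tfrac14.$$
Let $F$ attain the minimum defining $N(\lambda E+W)$, and set
$$Y=\lambda E+q^{-1}P_{\Lambda_m}B-F=B+(\lambda E+W)-F.$$
Then $Y=\lambda E+P_\Gamma Y$, and
$$P_TY=UV^\top,\qquad\|P_{T^\perp}Y\|\le\tfrac34,\qquad\|P_\Gamma Y\|_\infty\le\frac{\|B\|_\infty}{q}+\frac{\lambda_*}4\le C\lambda_*\le\frac\lambda2.$$
The last inequality follows from (4) when $C_0$ is large.

**Uniqueness.** We finish with the usual duality argument [2]. For every $H$ and every admissible $S$,
$$\|L+H\|_*\ge\|L\|_*+\langle UV^\top,H\rangle+\|P_{T^\perp}H\|_*,$$
$$\|S-P_\Theta H\|_1\ge\|S\|_1-\langle E,H\rangle+\|P_\Gamma H\|_1.$$
We have $UV^\top-\lambda E=P_\Gamma Y-P_{T^\perp}Y$. Hence the objective at $L+H$ exceeds its value at $L$ by at least
$$\tfrac14\|P_{T^\perp}H\|_*+\tfrac\lambda2\|P_\Gamma H\|_1.$$
If this quantity vanishes, then $H\in T$ and $P_\Lambda H=0$, so $H=0$ by Lemma 4.

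The certificate does not depend on $\Sigma$ or on the error magnitudes. Taking the exponent $A$ large enough gives the stated probability. ∎

## 7. Proof of Theorem 2

Suppose $L$ minimizes (1) for some $\lambda>0$ and some $S$ with $\operatorname{sgn}S=E$. The subgradient condition gives a matrix $Y$ supported on $\Theta$ with
$$P_TY=UV^\top,\qquad\|Y\|\le1,\qquad P_\Omega Y=\lambda E,\qquad\|P_\Gamma Y\|_\infty\le\lambda.\tag{7}$$
Let $\mathcal S$ be the event that such a pair $(\lambda,Y)$ exists.

Except with probability $e^{-n/16}$, we have $|\Omega|\ge n^2p/4$. Since $\lambda^2|\Omega|\le\|Y\|_F^2\le n$, this forces $\lambda\le2/\sqrt{np}$.

Let $Z\in T$ be fixed, with $\langle UV^\top,Z\rangle=\|Z\|_F^2=s\ge1$. By (7),
$$s=\langle Y,Z\rangle\le\lambda\big(|\langle E,Z\rangle|+\|P_\Gamma Z\|_1\big).$$
The expression in parentheses has mean at most $\sqrt{ps}+p\gamma\|Z\|_1$. Markov's inequality gives
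$$\mathbb P(\mathcal S)\le e^{-n/16}+\frac2{\sqrt n}+2\gamma\sqrt{\frac pn}\,\frac{\|Z\|_1}{s}.\tag{8}$$

We also use the following form of Cauchy–Schwarz. For probability laws $Q\ll P$ and an event $\mathcal E$,
$$Q(\mathcal E)^2\le P(\mathcal E)\big(1+\chi^2(Q\|P)\big).\tag{9}$$
The quantity $1+\chi^2$ is multiplicative over independent coordinates.

### Part (a)

Either $np\gamma^2\le2cr$ or $np\gamma^2\le2c\log n$.

In the first case, use (8) with $Z=UV^\top$, $s=r$ and $\|Z\|_1\le n\sqrt r$. The last term of (8) is at most $2\sqrt{2c}$, which proves the claim.

In the second case, choose a vector $v$ in the row space of $L$ with no zero coordinate. This is possible because $L$ has no zero column. By (7), $Yv=u$, where $u=UV^\top v$ is deterministic. Choose $s_i\in\{\pm1\}$ with $s_iu_i\ge0$. Define
$$\zeta_{ij}=\begin{cases}-s_i\operatorname{sgn}(v_j)E_{ij},&(i,j)\in\Omega,\\-1,&(i,j)\in\Gamma,\\0,&\text{otherwise},\end{cases}\qquad z_i=\sum_j\zeta_{ij}|v_j|.$$
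On $\mathcal S$ we have $\lambda z_i\le-s_iu_i\le0$ for every $i$.

The $\zeta_{ij}$ are independent. They equal $1$ with probability $p(1-\gamma)/2$ and $-1$ with probability $p(1+\gamma)/2$. Compare one row with the law $Q$ under which both probabilities are $p/2$. The divergence per coordinate is $\chi^2=p\gamma^2/(1-\gamma^2)\le\frac43p\gamma^2$.

Under $Q$, condition on a nonempty support of the row. Then $z_i$ is symmetric, and it vanishes with probability at most $1/2$. Thus $Q(z_i>0)\ge(1-e^{-np})/4\ge1/8$. For $c\le1/4$, inequality (9) gives
$$\mathbb P(z_i>0)\ge\tfrac1{64}e^{-4np\gamma^2/3}\ge\tfrac1{64}n^{-2/3}.$$
The rows are independent, so $\mathbb P(\mathcal S)\le\exp(-n^{1/3}/64)$.

### Part (b)

We adapt the block construction of Candès and Tao [12].

*The matrices.* Let $m\in(n/2,n]$ be a power of two. Form $H_0\in\mathbb R^{n\times r}$ from $r$ columns of a Hadamard matrix of order $m$, padded with zero rows. For $a\in[n]$, put $H_a=H_0+e_ae_1^\top$.

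Let $\ell=\lceil18n/(\mu_0r)\rceil\le19n/(\mu_0r)$. Since $r\ell\le n$, we can choose disjoint sets $J_1,\dots,J_r\subset[n]$ of size $\ell$. Let $V$ have columns $\mathbf 1_{J_k}/\sqrt\ell$, and put
$$L^a=\sqrt\ell\,H_aV^\top,\qquad 0\le a\le n.$$
For $a\ge1$, the difference $L^a-L^0$ is the indicator matrix of $\{a\}\times J_1$.

The singular values of $H_a$ lie in $[\sqrt m-1,\sqrt m+1]$. Its polar factor $Q_a$ therefore satisfies $\|Q_a-H_a/\sqrt m\|\le1/\sqrt m$, and so $\|Q_a\|_\infty\le3/\sqrt m$. The singular vector matrices of $L^a$ are $Q_a$ and $V$, up to a common orthogonal factor on the right. Moreover,
$$|(Q_a)_i|^2\le\frac{18r}n,\qquad|V_j|^2\le\frac1\ell\le\frac{\mu_0r}n,\qquad\|Q_aV^\top\|_\infty^2\le\frac{18}{n\ell}\le\frac{\mu_0r}{n^2}.$$
Thus every $L^a$ has rank $r$ and is incoherent with parameters $(\mu_0,\mu_0)$.

*The errors.* Put $w=\min(\gamma,\rho/4)$. Consider two laws on the values $(-1,0,1,2)$:
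$$\pi_0=\big(\tfrac\rho2,\ \gamma,\ w,\ \tfrac\rho2-w\big),\qquad\pi_1=\big(\tfrac\rho2-w,\ w,\ \gamma,\ \tfrac\rho2\big).$$
For $b\in\{0,1\}$, the law $\pi_b$ puts mass $\gamma$ at $b$ and mass $\rho/2$ on each side of $b$. It is therefore a valid law for an observation whose true value is $b$.

If $w=\gamma$, then
$$\chi^2(\pi_1\|\pi_0)=\frac{\gamma^2}{\rho/2}+\frac{\gamma^2}{\rho/2-\gamma}\le12\gamma^2.$$
Otherwise $\gamma>1/5$ and every atom of $\pi_0$ has mass at least $1/8$. In that case $\chi^2(\pi_1\|\pi_0)\le8\le200\gamma^2$.

When the truth is $L^a$, draw each observed value of $D_{ij}-L^0_{ij}$ independently from $\pi_b$, where $b=L^a_{ij}-L^0_{ij}$. Let $P_a$ be the law of the data, including the erasures. For $c\le1/7600$,
$$1+\chi^2(P_a\|P_0)\le\exp(200p\gamma^2\ell)\le\sqrt n.$$

*The estimator.* For any estimator $\widehat L$, the events $\{\widehat L=L^a\}$ are disjoint. By (9) and Cauchy–Schwarz,
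$$\frac1n\sum_{a=1}^nP_a(\widehat L=L^a)\le\frac{n^{1/4}}n\sum_{a=1}^nP_0(\widehat L=L^a)^{1/2}\le n^{-1/4}.$$
Some $a$ therefore has the claimed property.

### Part (c)

We use an all-ones block, as in the planted clique argument of Chen [13]. Let $k=\lceil n/\sqrt{\mu_1r}\rceil$. Since $\sqrt{\mu_1r}\le\mu_0r\le n$, we have
$$k\le\frac{2n}{\sqrt{\mu_1r}}\le\frac n2,\qquad\frac1k\le\frac{\sqrt{\mu_1r}}n\le\frac{\mu_0r}n.$$

Let $L$ be block diagonal. Its first block is the $k\times k$ all-ones matrix. Its second block is the matrix $L^0$ of part (b), built with dimension $n-k$, rank $r-1$ and parameter $20$. If $r=1$, the second block is zero. Since $n-k\ge n/2$ and $\mu_0\ge80$, this construction is possible and $L$ belongs to the incoherent model.

Let $Z$ equal $1/k$ on the first block and zero elsewhere. Then $Z\in T$, $s=1$ and $\|Z\|_1=k$. The last term of (8) is at most $4\sqrt{np\gamma^2/(\mu_1r)}\le4\sqrt c$. Taking $c$ small and $n_0$ large completes the proof. ∎

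## References

1. A. Ganesh, J. Wright, X. Li, E. J. Candès, Y. Ma. Dense error correction for low-rank matrices via Principal Component Pursuit. arXiv:1001.2362, 2010.
2. E. J. Candès, X. Li, Y. Ma, J. Wright. Robust principal component analysis? *J. ACM* 58, 2011.
3. X. Li. Compressed sensing and matrix completion with constant proportion of corruptions. *Constr. Approx.* 37, 2013.
4. Y. Chen, A. Jalali, S. Sanghavi, C. Caramanis. Low-rank matrix recovery from errors and erasures. *IEEE Trans. Inf. Theory* 59, 2013. arXiv:1104.0354.
5. J. Wright, A. Ganesh, S. Rao, Y. Ma. Robust principal component analysis: exact recovery of corrupted low-rank matrices via convex optimization. Preprint, arXiv:0905.0233, 2009.
6. E. J. Candès, B. Recht. Exact matrix completion via convex optimization. *Found. Comput. Math.* 9, 2009.
7. E. Hariri. Optimal matrix completion. arXiv:2611.40571, 2026.
8. H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
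9. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory* 57, 2011.
10. E. J. Candès, T. Tao. Decoding by linear programming. *IEEE Trans. Inf. Theory* 51, 2005.
11. Y. Lyubarskii, R. Vershynin. Uncertainty principles and vector quantization. *IEEE Trans. Inf. Theory* 56, 2010.
12. E. J. Candès, T. Tao. The power of convex relaxation: near-optimal matrix completion. *IEEE Trans. Inf. Theory* 56, 2010.
13. Y. Chen. Incoherence-optimal matrix completion. *IEEE Trans. Inf. Theory* 61, 2015.
14. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
15. E. Meckes. *The Random Matrix Theory of the Classical Compact Groups.* Cambridge University Press, 2019.
16. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
17. A. S. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44, 2016.
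18. M. Ledoux, M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
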